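# Carnot efficiency at nonvanishing power in a Brownian heat engine with fixed mass and fixed heat baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** An underdamped Brownian heat engine with memoryless friction can approach the Carnot efficiency at finite power only if the ratio of its mass to its friction constant is sent to zero. This limit changes the particle or the baths, and cannot be taken by operating the potential. Here, we show that it becomes unnecessary when the friction has hydrodynamic memory. For two fixed particles in two fixed baths with arbitrary temperature difference, we prove that the Carnot efficiency and nonvanishing power are compatible if and only if the friction is unbounded at high frequency. This is the case for a no-slip sphere in an incompressible fluid. For that sphere, the smallest efficiency deficit at a prescribed power is of order $K^{-1/4}$, where $K$ is the largest allowed stiffness. For bounded friction, we obtain the exact supremum of the power over all potentials in an explicit interval of efficiencies below the Carnot value.

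## I. INTRODUCTION

How much power a nearly reversible heat engine can deliver is a basic question of nonequilibrium thermodynamics. For baths with temperatures $T_h$ and $T_c<T_h$, the second law restricts the efficiency to

$$\eta\le\eta_{\rm C}\equiv1-\frac{T_c}{T_h},\tag{1}$$

but says nothing about the power $P$. Markovian engines also obey the trade-off relation [1,2]

$$P\le A\,\eta(\eta_{\rm C}-\eta),\tag{2}$$

so the power can survive as $\eta\to\eta_{\rm C}$ only if the coefficient $A$ diverges. Collective effects in a growing working substance offer one route [3–5]. Holubec and Ryabov proposed another, which is to make the relaxation times short [6].

Miura, Izumida, and Okuda realized the latter scenario for arbitrary temperature difference in an underdamped Brownian Carnot cycle [7], and Li and Izumida gave it a geometric formulation [8]. These cycles need a diverging stiffness, a continuously controlled bath temperature, and the limit $m/\gamma\to0$, where $m$ is the mass and $\gamma$ the friction constant. The last requirement is unavoidable for memoryless friction, because $A$ is then of order $\gamma/m$. Each step toward the Carnot efficiency therefore uses a different particle or a different bath.

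The friction in a fluid, however, has a memory caused by the inertia of the surrounding flow, which has been measured for trapped particles [9,10]. Funo, Vu, and Saito recently extended Eq. (2) to friction with memory [11]. Their coefficient is proportional to the mean squared velocity of the running engine and to $\sup_\omega|Z(i\omega)|^2/{\rm Re}\,Z(i\omega)$, where $Z$ is the Laplace transform of the friction kernel. They concluded that a finite coefficient forbids the compatibility. They also found an almost reversible heat exchange when the memory time of the bath diverges. This leaves open what the attainable power is, and whether an engine in fixed baths can achieve the compatibility.

In this paper, we address both questions for hydrodynamic memory. The engine consists of two particles, one in each bath, and only their potential is operated. With $\gamma=Z(0)$ and $\gamma_\infty=Z(\infty)$, our results hold for any $T_h>T_c>0$ and are as follows.

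(i) If $\gamma_\infty=\infty$, there are harmonic protocols with $\eta\to\eta_{\rm C}$ and $P\to\infty$ at fixed $m$ and fixed $Z$.

(ii) If $\gamma_\infty<\infty$, every protocol, harmonic or not and at any driving speed, satisfies

$$P\le\frac{\gamma_\infty T_h}{2m}\,\frac{\eta(\eta_{\rm C}-\eta)}{1-\eta}\tag{3}$$

whenever

$$\left(\sqrt{\gamma_\infty/\gamma}-1\right)(\eta_{\rm C}-\eta)\le4(1-\eta_{\rm C}).\tag{4}$$

Equality in Eq. (3) can be approached arbitrarily closely.

(iii) For no-slip spheres in convex traps with curvature at most $K$, and for any required power $P_0>0$,

$$\inf_{P\ge P_0}(\eta_{\rm C}-\eta)\asymp K^{-1/4}\qquad(K\to\infty),\tag{5}$$

where $\asymp$ means that the ratio of the two sides lies between two positive constants.

The right-hand side of Eq. (3) has the form of the endoreversible curve [12,13], which was derived for weakly damped Brownian engines without memory in Refs. [14,15]. Result (ii) shows that this curve is the exact limit with memory, and that its conductance is set by the high-frequency friction.

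The rest of the paper is arranged as follows. Section II defines the model. In Sec. III, we construct the cycle and evaluate it for large stiffness. In Sec. IV, we derive the trade-off relation and obtain (i) and (ii). In Sec. V, we treat a sphere in a viscous fluid and obtain (iii). Section VI gives a summary.

## II. MODEL

### A. Friction with hydrodynamic memory

We consider two one-dimensional Brownian particles $a=h,c$. Particle $a$ stays in contact with its own bath at the constant temperature $T_a$, and we set $k_{\rm B}=1$. The motion obeys

$$\dot x_a=v_a,\qquad m\dot v_a=F_a-Zv_a+\xi_a,\qquad F_a=-\frac{\partial V(x_h,x_c,t)}{\partial x_a},\tag{6}$$

where $m$ includes the added mass of the fluid. The friction is

$$(Zv)(t)=\frac{d}{dt}\int_0^t\zeta(t-t')v(t')\,dt',\qquad\zeta(t)=\gamma+\int e^{-rt}\,d\nu(r).\tag{7}$$

Here $\gamma>0$, and $\nu$ is a positive measure on $(0,\infty)$ with $\int d\nu/(1+r)<\infty$. It describes fluid modes with relaxation rates $r$ that are dragged by the particle. The memoryless friction of Ref. [7] is the case $\nu=0$. In the Laplace representation,

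$$Z(s)=\gamma+\int\frac{s}{s+r}\,d\nu(r),\qquad\gamma_\infty=\gamma+\int d\nu\le\infty.\tag{8}$$

We write $Z(i\omega)=J(\omega)+iX(\omega)$, where

$$J(\omega)=\gamma+\int\frac{\omega^2\,d\nu}{\omega^2+r^2},\qquad X(\omega)=\int\frac{\omega r\,d\nu}{\omega^2+r^2}.\tag{9}$$

For $\omega>0$, the function $J$ is nondecreasing from $\gamma$ to $\gamma_\infty$, the ratio $J/\omega^2$ is decreasing, and $X\ge0$. Dominated convergence gives $Z(i\omega)/\omega\to0$ as $\omega\to\infty$.

The noises $\xi_a$ are independent, stationary, and Gaussian with zero mean. By the fluctuation-dissipation relation, their spectral densities with respect to $d\omega/2\pi$ are $2T_aJ(\omega)$.

### B. Heat flux, power, and efficiency

A protocol is a time-periodic potential whose force is continuous, and Lipschitz in the positions with an arbitrary constant. The state at $t=0$ is independent of the noise and has a density $p_0$ with finite entropy and second moments.

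As usual, we consider protocols for which the system settles into a steady cycle. This means that the second moments stay bounded and that the two-time correlations of $x$, $v$, $F$, and $\xi$ become periodic. An overline denotes the average over the noise and over one period of the steady cycle.

The heat is the work done on a particle by the bath force $\xi_a-Zv_a$. Since the mean kinetic energy is periodic,

$$\dot Q_a=-\overline{F_av_a},\qquad P=\dot Q_h+\dot Q_c,\qquad\eta=\frac{P}{\dot Q_h}.\tag{10}$$

We are interested in $P>0$. The entropy production rate is

$$\sigma=-\frac{\dot Q_h}{T_h}-\frac{\dot Q_c}{T_c}=\frac{\dot Q_h}{T_c}(\eta_{\rm C}-\eta).\tag{11}$$

## III. RESONANT CYCLE IN THE LARGE-STIFFNESS REGIME

### A. Construction of the cycle

We couple two oscillators with frequencies $\omega_h>\omega_c$ at their difference frequency. This is the classical version of Kosloff's engine [16]:

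$$V=\frac12\lambda_hx_h^2+\frac12\lambda_cx_c^2-2\kappa\cos(\Omega t)\,x_hx_c.\tag{12}$$

With a constant $M>0$, we choose

$$\lambda_a=m\omega_a^2+\omega_aX(\omega_a),\qquad\Omega=\omega_h-\omega_c,\qquad\kappa^2=M\omega_h\omega_cJ(\omega_h)J(\omega_c).\tag{13}$$

In terms of the damping rates $\Gamma_a=J(\omega_a)/m$, we define

$$\eta_0=1-\frac{\omega_c}{\omega_h},\qquad\delta=\eta_{\rm C}-\eta_0,\qquad\epsilon=\frac{\Gamma_h}{\omega_h},\qquad g=\frac{M}{M+1}\,\frac{\Gamma_h\Gamma_c}{\Gamma_h+\Gamma_c}.\tag{14}$$

The large-stiffness regime is the limit $\omega_h\to\infty$ with $M$ fixed and $\eta_0$ in a compact subset of $(0,\eta_{\rm C}]$. In this limit $\epsilon\to0$, while $\Gamma_a\to\gamma_\infty/m$. If $\gamma_\infty=\infty$, the resonances thus become sharper and the heat exchange becomes faster at the same time.

### B. Heat flux

For $0\le\omega<2\Omega$, let $\omega_n=\omega+n\Omega$ with $n\in\mathbb Z$. We assign even $n$ to the hot particle and odd $n$ to the cold one. We write $T_n$ and $\lambda_n$ for the corresponding temperature and stiffness, and $J_n=J(\omega_n)$. The Fourier components of Eq. (6) satisfy

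$$D_nx_n-\kappa(x_{n-1}+x_{n+1})=\xi_n,\qquad D_n=\lambda_n-m\omega_n^2+i\omega_nZ(i\omega_n).\tag{15}$$

Let $G$ be the inverse of this symmetric tridiagonal matrix. Appendix A shows that $G$ exists and that the cycle is stable in the large-stiffness regime.

The force has components $F_n=(D_n-\lambda_n)x_n-\xi_n$, and ${\rm Im}\,D_n=\omega_nJ_n$. Hence site $n$ contributes

$$-2T_nJ_n\omega_n\,{\rm Im}\,G_{nn}-\omega_n^2J_n\sum_l2T_lJ_l|G_{nl}|^2$$

to the spectral density of $-\overline{F_av_a}$. Because $\kappa$ is real, $-{\rm Im}\,G_{nn}=\sum_l\omega_lJ_l|G_{nl}|^2$. We obtain

$$\dot Q_a=\int_0^{2\Omega}\frac{d\omega}{\pi}\sum_{n\in a}\sum_lJ_nJ_l|G_{nl}|^2\,\omega_n(T_n\omega_l-T_l\omega_n).\tag{16}$$

This is the classical form of a known formula for driven linear networks [17]. It involves no rotating-wave or Markov approximation.

In Appendix A, we estimate all terms of Eq. (16). The result is

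$$\dot Q_h=\frac{g'T_h}{1-\eta_0}\,[\delta+O(\epsilon)],\tag{17}$$

$$P-\eta_0\dot Q_h=g'T_h\,O(\epsilon\delta+\epsilon^2),\tag{18}$$

where $g'/g\to1$ and the errors are uniform in $\eta_0$. When $\delta\ge B\epsilon$ with a sufficiently large constant $B$, we may divide Eq. (18) by Eq. (17), which gives

$$\eta=\eta_0+O(\epsilon),\qquad P=g'T_h\frac{\eta_0}{1-\eta_0}\,[\delta+O(\epsilon)].\tag{19}$$

## IV. THEORETICAL ANALYSIS

### A. Inequality for the entropy production

We now allow an arbitrary protocol. Comparing a path with its time reverse gives the second law for Eq. (6) [18], and it is a standard device to modify the reversed dynamics in such a comparison [19]. We will modify its friction kernel while keeping its noise. To make all path densities explicit, we divide $[0,\tau]$ into $N$ steps of length $\Delta t$.

For a convolution operator $A$, let $\tilde A$ be the Toeplitz matrix obtained by applying $A$ to step functions and averaging over each step. Its symbol is

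$$\tilde A(\omega)=\sum_{l\in\mathbb Z}A\!\left(\omega+\frac{2\pi l}{\Delta t}\right)\frac{\sin^2(\omega\Delta t/2)}{(\omega\Delta t/2+\pi l)^2},\tag{20}$$

and the weights sum to one. Causal operators give lower triangular matrices. In particular, $\tilde Z+\tilde Z^{\mathsf T}=2\tilde J$, and the diagonal element $z$ of $\tilde Z$ satisfies $z\Delta t=\int_0^{\Delta t}\zeta\,dt\to0$.

Let $E_a$ be any real causal convolution operator with a bounded symbol. We suppress the index $a$ where possible. The Cauchy–Schwarz inequality applied to Eq. (20) gives

$$|\tilde E|^2/\tilde J\le\widetilde{|E|^2/J}.\tag{21}$$

We discretize Eq. (6) as

$$x_{n+1}=x_n+\Delta t\,v_{n+1},\qquad m\frac{v_{n+1}-v_n}{\Delta t}=F_n-(\tilde Zw)_n+\xi_n.\tag{22}$$

Here $n$ is a time index, and $F_n$ is evaluated at the positions $x_n$ and the time $n\Delta t$. We set $w_n=(v_n+v_{n+1})/2$ for $0\le n<N$ and $w_n=0$ otherwise. The variables $\xi_n$ are the step averages of the noise, with covariance $2T\tilde J/\Delta t$. We keep them on a finite range of indices containing $0,\dots,N-1$, and let that range grow to $\mathbb Z$ at the end. Their Gaussian density is denoted by $\mathcal N$.

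With the product $(f,f')=\Delta t\sum_nf_nf'_n$, the heat along a path is

$$Q=(\xi,w)-(w,\tilde Jw)=\frac m2(v_N^2-v_0^2)-(F,w).\tag{23}$$

Appendix B shows that the paths and $\langle Q\rangle$ converge to those of Eq. (6) as $\Delta t\to0$.

We define a transformed noise by

$$\xi'=\xi-(2\tilde J+\tilde E^{\mathsf T})w.\tag{24}$$

For $0\le n<N$, Eq. (22) gives

$$\xi'_n=m\frac{v_{n+1}-v_n}{\Delta t}-F_n-[(\tilde Z+\tilde E)^{\mathsf T}w]_n.$$

At fixed $(x_0,v_0)$, the variable $\xi_n$ depends only on the velocities up to $v_{n+1}$, and $\partial\xi_n/\partial v_{n+1}=m/\Delta t+z/2$. At fixed $(x_N,v_N)$, we have $x_n=x_N-\Delta t\sum_{l>n}v_l$. Then $\xi'_n$ depends only on the velocities from $v_n$ onward, and $\partial\xi'_n/\partial v_n=-m/\Delta t-(z+e)/2$, where $e$ is the diagonal element of $\tilde E$.

Both Jacobians are therefore triangular, and neither determinant depends on the potential. The replacement of $x_0$ by $x_N$ and the shift of the noise outside $0\le n<N$ have unit Jacobian.

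We can now define a second normalized measure on paths. We draw $(x_N,v_N)$ from a fixed Gaussian density $p_1$ and draw $\xi'_a$ from $\mathcal N_a$. The relative entropy of the true measure with respect to this one is nonnegative:

$$0\le\Delta S+\sum_a\left[\left\langle\ln\frac{\mathcal N_a(\xi_a)}{\mathcal N_a(\xi_a')}\right\rangle-N\ln(1+y_a)\right],\qquad y=\frac{e\,\Delta t}{2m+z\Delta t},\tag{25}$$

where $\Delta S=\langle\ln p_0(x_0,v_0)-\ln p_1(x_N,v_N)\rangle$. Expanding the Gaussian exponent and using $\tilde E^{\mathsf T}=2\,{\rm Re}\,\tilde E-\tilde E$, we find

$$T\ln\frac{\mathcal N(\xi)}{\mathcal N(\xi')}=-Q-\Psi[E]+\frac12(\xi,\tilde J^{-1}\tilde Ew),$$

$$\Psi[E]\equiv\left(\xi,\frac{{\rm Re}\,\tilde E}{\tilde J}\,w\right)-\left(w,\left[{\rm Re}\,\tilde E+\frac{|\tilde E|^2}{4\tilde J}\right]w\right).\tag{26}$$

Causality gives $\partial w_l/\partial\xi_n=0$ for $l<n$, while $\partial w_n/\partial\xi_n=\Delta t/(2m+z\Delta t)$. Gaussian integration by parts then yields

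$$\langle(\xi,\tilde J^{-1}\tilde Ew)\rangle=2T\sum_n\left\langle\frac{\partial(\tilde Ew)_n}{\partial\xi_n}\right\rangle=2TNy.\tag{27}$$

Since $e$ is bounded, $N[y-\ln(1+y)]=O(\Delta t)$. Combining Eqs. (25)–(27), we arrive at

$$\sum_a\frac{\langle\Psi_a[E_a]\rangle}{T_a}\le\Delta S-\sum_a\frac{\langle Q_a\rangle}{T_a}+O(\Delta t).\tag{28}$$

Equation (27) with $E=1$ also gives the sum rule

$$\lim_{\Delta t\to0}\langle(\xi_a,\tilde J^{-1}w_a)\rangle=\frac{T_a\tau}{m}.\tag{29}$$

Below, we always take $\Delta t\to0$ first, then divide by $\tau$ and take $\tau\to\infty$. Because the second moments are bounded, $\Delta S/\tau\to0$, and the right-hand side of Eq. (28) becomes $\sigma$. The choice $E_a=0$ gives $\sigma\ge0$.

### B. Trade-off relation

Suppose that $\gamma_\infty<\infty$. For constants $\alpha_a>0$, we choose

$$E_a=(\alpha_a^2-1)Z-k_a,\qquad k_a=\gamma_\infty(\alpha_a-1)^2.\tag{30}$$

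Direct expansion gives

$$|E_a|^2-4k_aJ=(\alpha_a^2-1)^2\left[(J-\gamma_a')(J-\gamma_\infty)+X^2\right],\qquad\gamma_a'=\gamma_\infty\left(\frac{\alpha_a-1}{\alpha_a+1}\right)^2.\tag{31}$$

The bracket is nonpositive when $Z(i\omega)$ lies in the disk whose diameter is the real interval $[\gamma_a',\gamma_\infty]$.

Each number $i\omega/(i\omega+r)$ lies on the circle with diameter $[0,1]$. By Eq. (8) and convexity, $Z(i\omega)$ lies in the disk with diameter $[\gamma,\gamma_\infty]$. Thus $|E_a|^2\le4k_aJ$ at all frequencies if $\gamma_a'\le\gamma$, that is, if

$$\frac{|\alpha_a-1|}{\alpha_a+1}\le\sqrt{\frac{\gamma}{\gamma_\infty}}.\tag{32}$$

Under this condition, Eqs. (21), (23), and (26) give

$$\Psi_a[E_a]\ge(\alpha_a^2-1)Q_a-k_a(\xi_a,\tilde J^{-1}w_a).$$

Inserting this into Eq. (28) and using Eq. (29), we obtain a strengthened Clausius inequality:

$$\sum_a\frac{\alpha_a^2\dot Q_a}{T_a}\le\frac{\gamma_\infty}{m}\sum_a(\alpha_a-1)^2.\tag{33}$$

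Its right-hand side is independent of the potential and of the state of the particles.

For an engine with $0<\eta<\eta_{\rm C}$, we take

$$\alpha_h=1+j,\qquad\alpha_c=1-j,\qquad j=\frac{\eta_{\rm C}-\eta}{2-\eta-\eta_{\rm C}}.$$

The stronger of the two conditions in Eq. (32) is $j/(2-j)\le\sqrt{\gamma/\gamma_\infty}$, which is Eq. (4). We have $\dot Q_c=-(1-\eta)\dot Q_h$ and $(1-\eta)T_h/T_c=(1+j)/(1-j)$. Therefore Eq. (33) becomes

$$2j(1+j)\frac{\dot Q_h}{T_h}\le\frac{2\gamma_\infty j^2}{m}.$$

Since $j/(1+j)=(\eta_{\rm C}-\eta)/[2(1-\eta)]$ and $P=\eta\dot Q_h$, this is Eq. (3). If $\eta=\eta_{\rm C}$, Eq. (33) with $\alpha_{h,c}=1\pm j$ and $j\to0^+$ gives $\dot Q_h\le0$, so no positive power is possible there.

### C. Compatibility of the Carnot efficiency and nonvanishing power

First let $\gamma_\infty<\infty$. In the cycle of Sec. III, we fix any $\eta_0\in(0,\eta_{\rm C})$ and take $\omega_h\to\infty$ and then $M\to\infty$. Equation (14) gives $g\to\gamma_\infty/2m$. By Eq. (19), the efficiency tends to $\eta_0$ and the power tends to the right-hand side of Eq. (3). This completes the proof of (ii).

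Next let $\gamma_\infty=\infty$. We set $M=1$ and

$$\delta=\sqrt\epsilon+\sqrt{\gamma/J(\omega_h)}.$$

Then $\delta\to0$ and $\delta/\epsilon\to\infty$ as $\omega_h\to\infty$. Since $J/\omega^2$ is decreasing, $\Gamma_c\ge(1-\eta_0)^2\Gamma_h$, and hence $g\asymp J(\omega_h)/m$. Equation (19) shows that $\eta\to\eta_{\rm C}$, while $P$ grows at least as fast as $\sqrt{J(\omega_h)}$. This proves (i).

Equation (4) holds for all $\eta$ close enough to $\eta_{\rm C}$ when $\gamma_\infty<\infty$. Therefore, at fixed mass and fixed baths, a sequence of protocols with $\eta\to\eta_{\rm C}$ and $P$ bounded away from zero exists if and only if $\gamma_\infty=\infty$.

The mechanism agrees with the scenario of Ref. [6], since the energy relaxation times $1/\Gamma_a$ vanish. Here the potential alone makes them vanish, and $m/\gamma$ may have any value.

## V. SPHERE IN A VISCOUS FLUID

### A. Dependence on the slip length

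Consider a sphere with radius $R$ and Navier slip length $\ell$ in an incompressible fluid. After the added mass is absorbed into $m$, the unsteady Stokes drag is [20,21]

$$Z(s)=\gamma_{\rm S}\,\frac{(R+2\ell)(1+\sqrt{s\tau_f})}{R+3\ell+\ell\sqrt{s\tau_f}}.\tag{34}$$

Here $\gamma_{\rm S}$ is the no-slip Stokes coefficient, and $\tau_f$ is $R^2$ divided by the kinematic viscosity.

For $\ell>0$, Eq. (34) has the form of Eq. (8) with

$$\frac{\gamma_\infty}{\gamma}=3+\frac R\ell,\qquad d\nu=\frac{(\gamma_\infty-\gamma)\sqrt{r_0}\,dr}{\pi\sqrt r\,(r+r_0)},\qquad r_0=\frac{(3+R/\ell)^2}{\tau_f}.$$

Within the range of Eq. (4), the attainable power is thus exactly $3+R/\ell$ times that of the memoryless model with the same $m$ and $\gamma$.

For $\ell=0$, we have the Basset–Boussinesq friction $Z(s)=\gamma(1+\sqrt{s\tau_f})$, with $d\nu=\gamma\sqrt{\tau_f}\,dr/(\pi\sqrt r)$. Then $J=\gamma(1+\sqrt{|\omega|\tau_f/2})$ is unbounded, and (i) applies.

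### B. Optimal approach to the Carnot efficiency

We now prove Eq. (5) for $\ell=0$, in units with $m=\tau_f=1$. Fix $P_0>0$ and $\lambda_0>0$. The infimum is taken over all protocols whose potential has its minimum at the origin and has Hessian eigenvalues in $[\lambda_0,K]$ at all positions and times. Below, $C$ denotes constants independent of $K$ and of the protocol.

For the upper bound, we use the cycle of Sec. III with $M=1$, $\omega_h^2=K/2$, and $\delta=B\epsilon$. Its Hessian is admissible for large $K$, because $\lambda_a/\omega_a^2\to1$ and $\kappa/\omega_h^2\to0$. We have $g\asymp K^{1/4}$ and $\epsilon\asymp K^{-1/4}$. For a sufficiently large fixed $B$, Eq. (19) gives $P_0\le P\le C$ and $\eta_{\rm C}-\eta\le CK^{-1/4}$. The power of this sequence neither vanishes nor diverges.

For the lower bound, take any admissible protocol with $P\ge P_0$. We first bound its velocities and forces. In Eq. (28), let $E_a$ be a constant for one particle and zero for the other. Using Eq. (29) and $J\ge\gamma$, and optimizing the constant, we find

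$$\gamma\left(T_a-\overline{v_a^2}\right)^2\le T_a\sigma\,\overline{v_a^2},\qquad\text{hence}\qquad\overline{v_a^2}\le C(1+\sigma).\tag{35}$$

Let $S_x$, $S_v$, and $S_F$ denote period-averaged spectral densities. Multiplying Eq. (6) by $x_a$ and averaging gives

$$-\overline{x_aF_a}=\overline{v_a^2}+\int\frac{d\omega}{2\pi}\,\omega X\,S_{x_a}+\overline{x_a\xi_a}.$$

Here $\omega X\propto|\omega|^{3/2}$, so $\omega X\le\lambda_0/4+C\omega^2$. Since $\int J\,d\omega/(1+\omega^2)<\infty$, the Cauchy–Schwarz inequality gives

$$|\overline{x_a\xi_a}|\le C\left(\overline{x_a^2}+\overline{v_a^2}\right)^{1/2}\le\frac{\lambda_0}{4}\overline{x_a^2}+C\left(1+\overline{v_a^2}\right).$$

The Hessian bounds imply $\lambda_0|x|^2\le-x\cdot F$ and $|F|^2\le-K\,x\cdot F$. Summing over $a$ and using Eq. (35), we obtain

$$\overline{|F|^2}\le CK(1+\sigma).\tag{36}$$

From now on, we consider the hot particle. Since $|i\omega+Z(i\omega)|\ge|\omega|$, Eq. (6) gives

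$$S_v(\omega)\le\frac{2S_F(\omega)+4T_hJ(\omega)}{\omega^2}.\tag{37}$$

We split the heat flux with the filter $W(\omega)=\omega_*^2/(\omega_*^2+\omega^2)$, where $\omega_*=K^4$. Its low-frequency part is $q=-\overline{v\,WF}$. By Eq. (6), and because odd symbols do not contribute, this equals $\overline{v\,W(\xi-Jv)}$. To bound it, we define

$$E(s)=\frac{\omega_*^2}{\omega_*^2-s^2}\left[Z(s)-\frac{s}{\omega_*}Z(\omega_*)\right].\tag{38}$$

The pole at $s=\omega_*$ cancels, so $E$ is bounded and analytic in the right half-plane and is therefore causal. On the imaginary axis, ${\rm Re}\,E=JW$. Moreover, $|E|^2/J\le CJW$, because $|Z|^2\le2J^2$ and $W\omega^2Z(\omega_*)^2/\omega_*^2\le C|\omega|\le CJ^2$.

We use Eq. (28) with $E_c=0$ and with $E_h$ a real multiple of $E$. Taking the limits as in Appendix B and optimizing the multiple, we find

$$q^2\le C\sigma\int\frac{d\omega}{2\pi}\,JWS_v.\tag{39}$$

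We divide this integral at $|\omega|=\sqrt K$ and use Eq. (37) in the outer part. The monotonicity of $J$ and of $J/\omega^2$, together with Eqs. (35) and (36), gives

$$\int\frac{d\omega}{2\pi}\,JWS_v\le J(\sqrt K)\left(\overline{v^2}+\frac{2\overline{F^2}}{K}\right)+C\ln\omega_*\le CK^{1/4}(1+\sigma).\tag{40}$$

For the high-frequency part, we use Eq. (37) and $(1-W)^2/\omega^2\le1/(\omega_*^2+\omega^2)$:

$$|\dot Q_h-q|^2\le\overline{F^2}\int\frac{d\omega}{2\pi}(1-W)^2S_v\le C\,\overline{F^2}\left(\frac{\overline{F^2}}{\omega_*^2}+\frac1{\sqrt{\omega_*}}\right)\le\frac{C(1+\sigma)^2}{K}.\tag{41}$$

Equations (39)–(41) give

$$\dot Q_h\le CK^{1/8}\sqrt{\sigma(1+\sigma)}+CK^{-1/2}(1+\sigma).\tag{42}$$

From $\dot Q_h\ge P_0$ and Eq. (11), we have $1+\sigma\le C\dot Q_h$. Dividing Eq. (42) by $\dot Q_h$, we obtain

$$1\le CK^{1/8}\sqrt{\eta_{\rm C}-\eta}+CK^{-1/2}.$$

For large $K$, this gives $\eta_{\rm C}-\eta\ge K^{-1/4}/C$ and proves (iii). A diverging stiffness is thus still necessary in this class of traps, and no anharmonic protocol improves the exponent of the cycle in Eq. (12).

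## VI. SUMMARY

We studied Brownian heat engines with hydrodynamic memory in which only the potential is operated. The Carnot efficiency and nonvanishing power are compatible exactly when the high-frequency friction is infinite. In that case, neither the limit $m/\gamma\to0$ nor the time-dependent temperature of Ref. [7] is needed. For no-slip spheres, the optimal efficiency deficit is of order $K^{-1/4}$. When the high-frequency friction is finite, Eq. (3) is the exact power limit in the range of Eq. (4).

We have not determined the optimal power outside that range or the constant in Eq. (5), and we have not considered power fluctuations. An unbounded friction is also an idealization, since slip and compressibility modify the drag at sufficiently high frequency. Section V A gives the exact effect of slip near the Carnot efficiency. Compressibility lies outside Eq. (8).

## APPENDIX A: DERIVATION OF EQS. (17) AND (18)

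We use units with $m=\omega_h=1$, so that $\omega_c=\beta\equiv1-\eta_0$ and $\Omega=\eta_0$. Then $J(1)=\epsilon$, $J(\beta)\equiv\epsilon_c\in[\beta^2\epsilon,\epsilon]$, and $\kappa^2=M\beta\epsilon\epsilon_c$. Constants may depend on $M$, the temperatures, and the compact range of $\eta_0$.

**Diagonal elements.** From Eq. (9),

$$0\le\frac{d(\omega X)}{d(\omega^2)}=\int\frac{r^3\,d\nu}{(\omega^2+r^2)^2}\le\frac{X}{\omega}.\tag{A1}$$

Hence $|{\rm Re}\,D_n|\ge|\omega_n^2-\omega_a^2|$, where $a$ is the particle assigned to site $n$. The upper bound in Eq. (A1) is $o(1)$ for frequencies of order one in the present units.

Let $u_n=|\omega_n|-\omega_a$ and $b=\min(\beta,\Omega)/2$. We call site $n$ resonant if $|u_n|\le b$. The monotonicity of $J$ and $J/\omega^2$ gives

$$|D_n|\ge\frac{1+\omega_n^2}{C},\quad J_n\le\epsilon(1+\omega_n^2)\qquad\text{(nonresonant sites)},\tag{A2}$$

$$|{\rm Re}\,D_n|\asymp|u_n|,\quad|{\rm Im}\,D_n|\asymp J_n\asymp\epsilon\qquad\text{(resonant sites)}.\tag{A3}$$

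Resonant sites come in adjacent hot–cold pairs with frequencies $(1+u,\beta+u)$ or $-(1+u,\beta+u)$. For a given $\omega$, there is at most one pair of each sign. The two pairs are not adjacent to each other, because their closest members are both cold.

**Inverse matrix.** In the $2\times2$ block of a pair, the imaginary parts of the diagonal elements have the same sign, and the off-diagonal elements are real. Its smallest singular value is therefore at least $\epsilon/C$. For $|u|\gg\epsilon$, the diagonal dominates. Both singular values are thus $\asymp|u|+\epsilon$.

Let $G^0$ be the direct sum of the inverses of these blocks. Its off-diagonal element within a pair satisfies

$$|G^0_{hc}|=\frac{\kappa}{|D_hD_c-\kappa^2|}\asymp\frac{\epsilon}{(|u|+\epsilon)^2}.\tag{A4}$$

By Eq. (A2), the matrix restricted to the nonresonant sites has an inverse of norm $O(1)$. Eliminating these sites subtracts from the resonant blocks a matrix $Y$ with $\|Y\|=O(\kappa^2)=O(\epsilon^2)$. On the resonant sites, $G=G^0+G^0Y(1-G^0Y)^{-1}G^0$, where $\|G^0Y\|=O(\epsilon)$. It follows that

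$$\|G\|\le\frac C\epsilon,\qquad|G_{nl}-G^0_{nl}|\le\frac{C\epsilon^2}{(|u_n|+\epsilon)(|u_l|+\epsilon)}\quad(n,l\text{ resonant}).\tag{A5}$$

**Stability.** We use the continuation argument familiar from control theory [22]. The bound on $\|G\|$ is uniform in $\omega$ and remains valid for every coupling between $0$ and $\kappa$. Along this interval, the equation of motion therefore has a uniformly bounded inverse on $L^2(\mathbb R)$.

At zero coupling, the inverse is causal, because $s+Z(s)+\lambda_a/s$ has a positive real part in the right half-plane. We raise the coupling to $\kappa$ in finitely many small steps. At each step, the new inverse is a convergent Neumann series of causal operators. Thus the response is causal and bounded, so there is no parametric instability and the transients decay.

**Terms with a nonresonant site.** The terms with $n=l$ in Eq. (16) vanish. Write the matrix in Eq. (15) as $D-\Lambda$, with $D$ diagonal. Then $G=D^{-1}+D^{-1}UD^{-1}$, where $U=\Lambda+\Lambda G\Lambda$ is symmetric and $\|U\|\le C\epsilon$ by Eq. (A5). Each term with $n\ne l$ is bounded by

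$$CA_nA_l|U_{nl}|^2,\qquad A_n=\frac{J_n(1+\omega_n^2)}{|D_n|^2}.$$

A nonresonant site has $A_l\le C\epsilon$ by Eq. (A2). The terms with at least one such site therefore sum to at most $C\epsilon^3\sum_nA_n$. The equipartition sum rules of the uncoupled oscillators give

$$\int_0^{2\Omega}d\omega\sum_nA_n=\pi\sum_a\left(1+\frac1{\lambda_a}\right)=O(1).$$

These terms thus contribute $O(\epsilon^3)$.

**Terms connecting different pairs.** Here $G^0_{nl}=0$, and Eq. (A5) gives $|G_{nl}|\le C\epsilon/(|u_n|+\epsilon)$. Their contribution is at most $C\int du\,\epsilon^4/(|u|+\epsilon)^2=O(\epsilon^3)$.

**Terms within a pair.** The two signs of the frequency contribute equally. For $|u|\le b$, we define

$$d\mu(u)=\frac2\pi J(1+u)J(\beta+u)|G_{hc}|^2\,du.$$

Since $T_h(\beta+u)-T_c(1+u)=T_h(\delta+\eta_{\rm C}u)$, Eq. (16) becomes

$$\dot Q_h=T_h\int(1+u)(\delta+\eta_{\rm C}u)\,d\mu+O(\epsilon^3),$$

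$$\dot Q_c=-T_h\int(\beta+u)(\delta+\eta_{\rm C}u)\,d\mu+O(\epsilon^3).\tag{A6}$$

By Eqs. (A4) and (A5), $G_{hc}=G^0_{hc}[1+O(\epsilon)]$ and $d\mu/du\le C\epsilon^4/(|u|+\epsilon)^4$. Therefore

$$\int|u|\,d\mu=O(\epsilon^2),\qquad\int u^2\,d\mu=O(\epsilon^3).\tag{A7}$$

At fixed $u/\epsilon$, we have $D_h=-2u+i\epsilon+o(\epsilon)$ and $D_c=\beta(-2u+i\epsilon_c)+o(\epsilon)$. Dominated convergence in the variable $u/\epsilon$ gives

$$\int d\mu=[1+o(1)]\,\frac{2M\epsilon^2\epsilon_c^2}{\pi\beta}\int_{-\infty}^{\infty}\frac{du}{[4u^2-(1+M)\epsilon\epsilon_c]^2+4u^2(\epsilon+\epsilon_c)^2}=[1+o(1)]\,\frac g\beta,\tag{A8}$$

where we used $\int dy/[(y^2-a_0)^2+a_1^2y^2]=\pi/(a_0a_1)$.

We define $g'=\beta\int d\mu$, which is $\asymp\epsilon$. Equations (A6) and (A7) then give Eq. (17). They also give

$$P-\eta_0\dot Q_h=-\eta_0T_h\int u(\delta+\eta_{\rm C}u)\,d\mu+O(\epsilon^3)=O(\epsilon^2\delta+\epsilon^3),$$

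which is Eq. (18).

## APPENDIX B: CONTINUOUS-TIME LIMIT

Integrating Eq. (6) gives the Volterra equation

$$mv(t)+\int_0^t\zeta(t-t')v(t')\,dt'=mv(0)+\int_0^t(F+\xi)\,dt'.\tag{B1}$$

The integrated noise is continuous in mean square, because $\int J\,d\omega/(1+\omega^2)<\infty$. Consider the norm $\sup_{t\le\tau}e^{-pt}\langle|v(t)|^2\rangle^{1/2}$. In this norm, the memory and force terms have Lipschitz constants $Z(p)/p$ and $O(p^{-2})$, both of which are small for large $p$. Hence Eq. (B1) has a unique solution that is continuous in mean square.

Summing Eq. (22) gives Eq. (B1) at the grid points, with the step function $w$ in the memory term and Riemann sums for the force and the position. The exact solution satisfies these discrete equations up to an error that vanishes with $\Delta t$, by continuity. The same contraction estimate then gives uniform mean-square convergence of $x_n$, $v_n$, and $w_n$. The convergence of $\Delta S$ follows, and that of $\langle Q\rangle$ follows from the last form in Eq. (23).

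Equation (39) also needs the limit of $\Psi[E]$ when ${\rm Re}\,E=JW$. By Eq. (21), replacing $|\tilde E|^2/\tilde J$ with $\widetilde{|E|^2/J}$ only weakens Eq. (28). For a bounded symbol $A$, we have $(w,\tilde Aw)=\int w\,Aw\,dt$, and its mean converges to that of the same expression for $v$ restricted to $[0,\tau]$.

The term linear in the noise contains the symbol $W_{\Delta t}=\widetilde{JW}/\tilde J$. By Eq. (20) and $J=O(|\omega|^{1/2})$, this symbol tends to $W$ pointwise. The Cauchy–Schwarz inequality gives

$$\int_{|\omega|<\pi/\Delta t}\tilde J\,W_{\Delta t}^2\,d\omega\le\int_{|\omega|<\pi/\Delta t}\widetilde{JW^2}\,d\omega\le\int_{-\infty}^\infty JW^2\,d\omega<\infty.$$

Pointwise convergence together with this bound on the norms implies that the filtered noise converges to $W\xi$ in mean square. The linear term therefore tends to $\int_0^\tau\langle v\,W\xi\rangle\,dt$.

Finally, the convergence of the correlation functions implies weak convergence of the time-averaged velocity spectrum to $S_v$ as $\tau\to\infty$. For $E_h=\theta E$ with real $\theta$, Eq. (28) thus becomes

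$$\theta q-\frac{\theta^2}{4}\int\frac{d\omega}{2\pi}\,\frac{|E|^2}{J}S_v\le T_h\sigma,$$

and maximizing over $\theta$ gives Eq. (39).

## References

[1] N. Shiraishi, K. Saito, and H. Tasaki, Phys. Rev. Lett. **117**, 190601 (2016).

[2] A. Dechant and S.-i. Sasa, Phys. Rev. E **97**, 062101 (2018).

[3] M. Campisi and R. Fazio, Nat. Commun. **7**, 11895 (2016).

[4] H. Tajima and K. Funo, Phys. Rev. Lett. **127**, 190604 (2021).

[5] S. Toma, A. Noguchi, K. Funo, and H. Tajima, arXiv:2607.08713.

[6] V. Holubec and A. Ryabov, Phys. Rev. Lett. **121**, 120601 (2018).

[7] K. Miura, Y. Izumida, and K. Okuda, arXiv:2112.02276.

[8] Z. Li and Y. Izumida, arXiv:2409.08546.

[9] T. Franosch *et al.*, Nature **478**, 85 (2011).

[10] S. Kheifets, A. Simha, K. Melin, T. Li, and M. G. Raizen, Science **343**, 1493 (2014).

[11] K. Funo, T. Van Vu, and K. Saito, arXiv:2604.25245.

[12] F. L. Curzon and B. Ahlborn, Am. J. Phys. **43**, 22 (1975).

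[13] L. Chen and Z. Yan, J. Chem. Phys. **90**, 3740 (1989).

[14] A. Dechant, N. Kiesel, and E. Lutz, Europhys. Lett. **119**, 50003 (2017).

[15] Y. H. Chen, J.-F. Chen, Z. Fei, and H. T. Quan, arXiv:2108.04128.

[16] R. Kosloff, J. Chem. Phys. **80**, 1625 (1984).

[17] N. Freitas and J. P. Paz, Phys. Rev. E **95**, 012146 (2017).

[18] T. Ohkuma and T. Ohta, J. Stat. Mech. (2007) P10010.

[19] R. Chetrite and K. Gawędzki, Commun. Math. Phys. **282**, 469 (2008).

[20] A. M. Albano, D. Bedeaux, and P. Mazur, Physica A **80**, 89 (1975).

[21] R. Gatignol, C. R. Mécanique **335**, 606 (2007).

[22] A. Megretski and A. Rantzer, IEEE Trans. Autom. Control **42**, 819 (1997).
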